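\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Frac}{Frac}

\title{Succession rules with two labels:\\ Catalan, Baxter, and differentially transcendental series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Succession rules with two labels lead to linear equations with two catalytic variables.
We determine when the solution satisfies a polynomial differential equation in these variables, for all non-degenerate equations of order one whose kernel is not biquadratic.
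If the orbit of the kernel is infinite, the solution is either algebraic in the catalytic variables or differentially transcendental, whatever the root and the boundary terms.
If the orbit is finite, we give a necessary and sufficient condition.
It follows that the differentially algebraic models of quadrant walks with an infinite group have no analogue with large steps, as long as the forward steps, or the backward steps, remain small.
Finally, we define a family of slicings of parallelogram polyominoes that interpolates between the Catalan and Baxter numbers, and whose generating functions are differentially transcendental from the third member on.
\end{abstract}

\section{Introduction}

The shape of a succession rule often decides the nature of its generating function.
With one label, the rules called factorial in~\cite{GFGT} all have algebraic generating functions.
With two labels, the examples disagree.
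The rule for Baxter numbers gives a series which is D-finite but not algebraic~\cite{BM}.
Beaton, Bouvel, Guerrini and Rinaldi~\cite{BBGR} placed a rule for Schr\"oder numbers, and two infinite families of further rules, between the Catalan and Baxter rules; the series they could compute are algebraic.
The strong-Baxter rule also specializes the Baxter rule, and its series is not D-finite~\cite{BGRR}.
The purpose of this article is to decide, for a large class of rules, whether the generating function satisfies any polynomial differential equation, linear or not, in the variables that mark the labels.

The same functional equations count walks in a quadrant, and there the answer is known for small steps.
Of the 79 models of~\cite{BMM}, the 23 with a finite group are D-finite, and the others are not (see~\cite{KR} and the account in~\cite{BBM}).
Nine models with an infinite group are nevertheless differentially algebraic~\cite{BBR}, and the remaining 47 are differentially transcendental~\cite{DHRS}.
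Weighted models are treated in~\cite{HS}, and boundary weights in genus zero in~\cite{Bonnet}.
These results on differential transcendence rely on the kernel being \emph{biquadratic}, that is, of degree two in each variable.
Its curve then has genus at most one, and the problem becomes a difference equation.

For other kernels there is no such reduction.
Bostan, Bousquet-M\'elou and Melczer~\cite{BBM} replaced the group by an \emph{orbit}.
Among the models with steps in $\{-2,-1,0,1\}^2$ that use a coordinate $-2$, they found $12\,870$ with an infinite orbit, and proved that all but 16 of these are not D-finite.
Bonnet and Hardouin~\cite{BH} gave the orbit a Galois group and proved algebraicity for some finite orbits.
We know of no published result on differential transcendence for a kernel that is not biquadratic.

Our main result, Theorem~\ref{thm:main}, says that the nine models owe their existence to the degree of their kernel.
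\emph{If the kernel is non-degenerate and not biquadratic, and if the orbit is infinite, then the generating function is either algebraic in the catalytic variables or differentially transcendental.}
There is no assumption on the genus, on the root, or on the boundary terms.
In particular, a rule may reset a label to a constant, as the Schr\"oder rule of~\cite{BBGR} does.

Section~\ref{sec:rules} describes the rules and their equations, and Section~\ref{sec:fields} sets up two fields of series.
In Section~\ref{sec:proj} we show that a transcendental solution of a differential equation forces the kernel curve to carry an invariant projective structure.
Section~\ref{sec:rigid} shows that only biquadratic kernels can carry one: otherwise the curve would be uniformized by an arithmetic Fuchsian group, and could not vary with the size variable $t$.
Section~\ref{sec:finite} completes the classification for finite orbits.
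Section~\ref{sec:walks} removes the algebraic alternative for quadrant walks, and covers all the $12\,870$ models above.
Section~\ref{sec:slicings} returns to slicings.

Several ideas are borrowed.
Comparing a minimal differential equation with its transform goes back to H\"older~\cite{Holder}.
That differential algebraicity forces an invariant geometric structure is known for the iteration of rational maps~\cite{Ritt,Casale}.
The use of Margulis' theorem for \'etale correspondences is due to Mochizuki~\cite{Mochizuki}.
Lemma~\ref{lem:kernel}(iii) is a form of the invariant lemma of~\cite{BBR,BM3}.
Our results concern the dependence on the catalytic variables; we make no claim about the univariate counting series.

\section{Succession rules and their functional equations}
\label{sec:rules}

\begin{definition}
A \emph{move} on a non-negative integer $h$ is a \emph{shift} $h\rightsquigarrow h+s$ with $s\ge0$, an \emph{interval} $h\rightsquigarrow 0,1,\dots,h+s$ with $s\ge-1$, or a \emph{reset} $h\rightsquigarrow s$ with $s\ge 0$.
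A \emph{production} is a pair of moves; it gives to a label $(h,k)$ all the children obtained by applying the first move to $h$ and the second to $k$.
A \emph{rule} consists of a root label and finitely many productions with multiplicities.
The productions without a reset form the \emph{bulk}, and have positive multiplicities. The others may have multiplicities of either sign.
\end{definition}

Negative multiplicities allow an interval to start at a value other than $0$.
With labels counted from $0$, the Baxter rule and the Schr\"oder rule of~\cite{BBGR} read
\begin{align}
(h,k)&\rightsquigarrow (0,k+1),\dots,(h,k+1),\quad (h+1,0),\dots,(h+1,k), \tag{Bax}\label{rule:Bax}\\
(h,k)&\rightsquigarrow (0,k+1),\dots,(h,k+1),\quad (1,0),\dots,(1,k-1),\quad (h+1,k). \tag{NewSch}\label{rule:Sch}
\end{align}

Let $Q(x,y)$ be the sum of $t^n(1+x)^h(1+y)^k$ over the vertices of the generating tree, where $(h,k)$ is the label and $n$ the distance to the root.
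Write $[\,\cdot\,]_\ge$ for the part of a series with non-negative exponents.
A shift multiplies $Q$ by $(1+x)^s$. An interval multiplies it by $(1+x)^{s+1}/x$ and applies $[\,\cdot\,]_\ge$. A reset sends it to $(1+x)^sQ(0,y)$.
Hence, with $A=Q(x,0)$, $B=Q(0,y)$ and $Q_0=Q(0,0)$,
\begin{equation}
Q=F+t\,[PQ]_\ge+t\Big(p_1B+p_2A+p_3\frac{B-Q_0}{y}+p_4\frac{A-Q_0}{x}+p_5Q_0\Big). \tag{Eq}\label{eq:main}
\end{equation}
Here $F,p_1,\dots,p_5$ are polynomials in $x,y$, and the bulk is recorded by a Laurent polynomial
\[
P(x,y)=\sum_{i,j\ge-1}c_{i,j}x^iy^j,\qquad c_{i,j}\ge0 .
\]
From now on, \eqref{eq:main} denotes any equation of this form.
It has a unique solution in $\C[x,y][[t]]$.
When all $p_i$ vanish, it counts quadrant walks with \emph{steps} $(i,j)$ of weight $c_{i,j}$, whose starting points are described by $F$.

\begin{definition}
Let $N=xyP$. The \emph{kernel} is $K=xy-tN$.
It is \emph{non-degenerate} if the origin is an interior point of the convex hull of the steps.
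It is \emph{biquadratic} if its degrees $d_1$ in $x$ and $d_2$ in $y$ are both equal to $2$.
\end{definition}

Rule~\eqref{rule:Bax} has $P=(1+x)(1+y)(1/x+1/y)$, whose kernel is non-degenerate and biquadratic.
The kernel of~\eqref{rule:Sch} is degenerate, since its bulk never decreases $k$.
A rule whose bulk can increase a label by two or more is not biquadratic.
\emph{All kernels below are non-degenerate}, so that $d_1,d_2\ge2$.

Let $\F_0=\C((t))$, and let $\F$ be its algebraic closure. Multiplying~\eqref{eq:main} by $xy$ gives
\begin{equation}
KQ=\alpha A+\beta B+\gamma, \tag{Ker}\label{eq:ker}
\end{equation}
where $\alpha=t(-N(x,0)+xyp_2+yp_4)$, $\beta=t(-N(0,y)+xyp_1+xp_3)$ and $\gamma\in\F_0[x,y]$.

We shall see that $K$ is irreducible over $\F$.
Let $E$ be the smooth projective curve defined by $K=0$, let $\E=\F(x,y)$ be its function field, and let $\K$ be an algebraic closure of $\E$.

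\begin{definition}[\cite{BBM}]
Consider the bipartite graph on two copies of $\K$ in which $\xi$ is joined to $\eta$ when $K(\xi,\eta)=0$.
The \emph{orbit} $\Orb$ is the connected component of the edge $(x,y)$.
\end{definition}

The orbit is finite if and only if $\F(x)\cap\F(y)\neq\F$ in $\E$ (see~\cite{Fried,BH}).
Indeed, the symmetric functions of one side of a finite orbit lie in this intersection, and an element of the intersection takes the same value at all vertices.

A series is \emph{D-algebraic} in $x$ if it satisfies a non-trivial polynomial differential equation with respect to $x$, and \emph{D-transcendental} otherwise.
It makes no difference whether the coefficients are taken in $\C$ or may depend rationally on $x$ and arbitrarily on the other variables.

\begin{theorem}\label{thm:main}
Assume that the kernel of~\eqref{eq:main} is non-degenerate and not biquadratic, and that its orbit is infinite.
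Then either $Q$ is an algebraic function of $x$ and $y$ over $\C((t))$, or $Q$ is D-transcendental both in $x$ and in $y$.
\end{theorem}

The proof is completed in Section~\ref{sec:rigid}. Table~\ref{tab} sums up the classification.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & biquadratic kernel & any other kernel\\ \hline
finite orbit & D-algebraic (Thm~\ref{thm:finite}) & exact criterion (Thm~\ref{thm:finite})\\ \hline
infinite orbit & not treated here; see~\cite{BBR,DHRS,HS} & algebraic or D-transcendental (Thm~\ref{thm:main})\\ \hline
\end{tabular}
\caption{The nature of $Q$ as a function of $x$ and $y$, for non-degenerate kernels.}\label{tab}
\end{table}

\section{Two fields of series}
\label{sec:fields}

Let $R_1=\C[[x,t]]$ and $R_2=\C[[y,t]]$.

\begin{lemma}\label{lem:kernel}
The following statements hold, and so do those obtained by exchanging $x$ and $y$.
\begin{enumerate}
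\item[(i)] As a polynomial in $y$, $K$ has a unique root $Y$ in $t\,\C((x))[[t]]$, and $K/(y-Y)$ is irreducible over $\C((x))((t))$.
\item[(ii)] $K$ is irreducible over $\Frac R_1$.
\item[(iii)] If $g\in R_2[1/t]$ and $g(Y)\in R_1[1/t]$, then $g\in\F_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The $t$-adic Newton polygon of $K$ has vertices $(0,1)$, $(1,0)$ and $(d_2,1)$.
So one root has valuation $1$, and the other $d_2-1$ roots have valuation $-1/(d_2-1)$ and are conjugate.

(ii) Otherwise $Y\in\Frac R_1$ by (i). Since $R_1$ is factorial, $K=(gy-f)K_2$ with $f,g\in R_1$, $f=gY$ and $K_2\in R_1[y]$.
Modulo $t$ this reads $x=gK_2$. Hence one of $g$ and $K_2|_{y=0}$ is a unit of $R_1$.
Now
\[
1-tP=c\cdot(1-Y/y)\cdot\frac{K_2}{K_2|_{y=0}},
\]
where $c$ does not depend on $y$ and the three factors are $1$ modulo $t$.
Take logarithms.
The negative powers of $y$ in $\sum_n t^nP^n/n$ come from the second factor, and the positive ones from the third.
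One of these two factors involves no negative power of $x$.
But by non-degeneracy and positivity, each open quadrant contains the exponent of a monomial of some $P^n$. This is a contradiction.

(iii) Otherwise we may assume that $g\in R_2$, $g|_{y=0}=0$ and $g|_{t=0}\neq0$. Then $f=g(Y)$ lies in $tR_1$.
By the Weierstrass preparation theorem, $g-f$ is a unit of $\C[[x,y,t]]$ times a monic polynomial of $R_1[y]$.
So $Y$ is integral over $R_1$. By (ii), $K$ divided by its leading coefficient then lies in $R_1[y]$.
This is false, because that coefficient is divisible by $t$ and $K$ is not.
\end{proof}

The constants of $d/dx$ in $\C((x))((t))$ form the field $\F_0$, which is therefore algebraically closed in it.
So $\M=\C((x))((t))\otimes_{\F_0}\F$ is a field.
\emph{We identify $y$ with $Y$.} By (iii), this embeds $R_2$ in $\M$.
Let $\M_i\subset\M$ be the field generated by $R_i$ and $\F$.
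By (ii), $K$ is irreducible over $\F$, and
\begin{equation}
\E \text{ is linearly disjoint from $\M_1$ over $\F(x)$, and from $\M_2$ over $\F(y)$.} \tag{Dis}\label{eq:dis}
\end{equation}
A prime denotes $d/dx$ and a dot denotes $d/dy$. We put $\kappa=y'$ and $\lambda=y''/y'$, so that $f'=\kappa\dot f$.
A \emph{pair} is an element $(f_1,f_2)$ of $\M_1\times\M_2$.

The polynomial $\alpha$ is not divisible by $K$, since $\alpha(x,Y)=-tN(x,0)+O(t^2)$. By symmetry, neither is $\beta$.
Setting $y=Y$ in~\eqref{eq:ker}, we find that the pair $(A,B)$ satisfies
\begin{equation}
A=aB+b,\qquad a=-\beta/\alpha\in\E^*,\quad b=-\gamma/\alpha\in\E. \tag{Rel}\label{eq:rel}
\end{equation}
By \eqref{eq:ker} and \eqref{eq:rel}, if $Q$ is D-algebraic in $x$ or in $y$, then $A$ is D-algebraic, and conversely.
If $A$ is algebraic, so is $Q$. It is therefore enough to study $A$.

Suppose that $f_1\in\M_1$ is D-algebraic.
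Its \emph{order} is the least $r$ such that $f_1,f_1',\dots,f_1^{(r)}$ are algebraically dependent over $\F(x)$.
Their relations are then the multiples of an irreducible polynomial $\Pi_1\in\F(x)[X_0,\dots,X_r]$.
For $f_2\in\M_2$ we define $\Pi_2$ in the same way, using $\F(y)$ and $d/dy$.

\begin{lemma}\label{lem:descent}
Let $(f_1,f_2)$ be a D-algebraic pair with $f_1=af_2+b$, for some $a\in\E^*$ and $b\in\E$.
Then $f_1$ and $f_2$ have the same order $r$.
The affine substitution which expresses the derivatives of $f_1$ in terms of those of $f_2$ transforms $\Pi_1$ into $c\,\Pi_2$, for some $c\in\E^*$.
If $r=0$, the averages $\bar f_1\in\F(x)$ and $\bar f_2\in\F(y)$ of the roots of $\Pi_1$ and $\Pi_2$ satisfy $\bar f_1=a\bar f_2+b$.
\end{lemma}

\begin{proof}
By~\eqref{eq:dis}, the order of $f_i$ does not change when we allow coefficients in $\E$, and $\Pi_i$ still generates the ideal of relations.
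The substitution is triangular and invertible over $\E$, so it maps one ideal onto the other.
\end{proof}

\section{From a differential equation to a projective structure}
\label{sec:proj}

In this section the orbit is infinite, so that $\F(x)\cap\F(y)=\F$.
We write $\{y,x\}=\lambda'-\lambda^2/2$ for the Schwarzian derivative.

\begin{definition}
The kernel is \emph{projective} if there are $q_1\in\F(x)$ and $q_2\in\F(y)$ such that
\begin{equation}
q_1=\kappa^2q_2+\{y,x\}. \tag{Proj}\label{eq:proj}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:proj}
The kernel is projective as soon as there is a D-algebraic pair of one of the following kinds:
\begin{enumerate}
\item[(i)] $(q_1,q_2)$ satisfying~\eqref{eq:proj};
\item[(ii)] $(\rho_1,\rho_2)$ with $\rho_1=\kappa\rho_2+\lambda$;
\item[(iii)] $(\varphi_1,\varphi_2)\ne(0,0)$ with $\varphi_1=\kappa^n\varphi_2$, for some $n\ge1$.
\end{enumerate}
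\end{lemma}

\begin{proof}
A pair of kind (iii) gives one of kind (ii), by $\rho_1=\varphi_1'/(n\varphi_1)$ and $\rho_2=\dot\varphi_2/(n\varphi_2)$.
A pair of kind (ii) gives one of kind (i), by $q_1=\rho_1'-\rho_1^2/2$ and $q_2=\dot\rho_2-\rho_2^2/2$.
Both constructions preserve rationality.
So we start from a D-algebraic pair of kind (i), and look for a rational pair of any kind.

Give $X_j$ the weight $j+2$, and view the $X_j$ as the Taylor coefficients of $q(s)=\sum_j X_js^j/j!$.
A formal change of variable $h$ acts by $q\mapsto (dh/ds)^2\,q\circ h+\{h,s\}$.
The vector field $s^{n+1}d/ds$ thus acts on polynomials in the $X_j$ by a derivation $D_n$, induced by
\[
\delta q=s^{n+1}\frac{dq}{ds}+2(n+1)s^nq+(n+1)n(n-1)s^{n-2}.
\]
It lowers the weight by $n$.
We claim that a polynomial killed by $D_1$ and $D_2$ is constant.
Indeed, it is killed by all $D_n$, since the first two vector fields generate the others.
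If $X_j$ is its last variable, $D_{j+2}$ acts on it as $(j+3)!\,\partial/\partial X_j$, which proves the claim.

The substitution of Lemma~\ref{lem:descent} is the action of $h(s)=\sum_{n\ge1}y^{(n)}s^n/n!$.
Write $h=\kappa\cdot(h_1\circ h_2\circ\cdots)$, where $h_n$ is the flow of $s^{n+1}d/ds$ at time $\mu_n$. Then $\mu_1=\lambda/2$ and $\mu_2=\{y,x\}/6$.
Let $U_w$ and $V_w$ be the components of weight $w$ of $\Pi_1$ and $\Pi_2$, and let $W$ be the top weight.
Lemma~\ref{lem:descent} says that $cV_w$ is $\kappa^w$ times the component of weight $w$ of $e^{\mu_1D_1}e^{\mu_2D_2}\cdots\Pi_1$.

Normalize $\Pi_1$ and $\Pi_2$ so that one monomial of weight $W$ has coefficient $1$ in both.
Then $c=\kappa^W$ and $U_W=V_W$, so the coefficients of $U_W$ lie in $\F(x)\cap\F(y)=\F$. Next,
\[
\kappa V_{W-1}=U_{W-1}+\mu_1D_1U_W .
\]
If $D_1U_W\ne0$, extracting one coefficient gives a rational pair of kind (ii).
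If $D_1U_W=0$ and $U_{W-1}\ne0$, it gives a rational pair of kind (iii).
In the remaining case,
\[
\kappa^2V_{W-2}=U_{W-2}+\mu_2D_2U_W ,
\]
and $D_2U_W\neq0$ by the claim. Extracting one coefficient gives a rational pair of kind (i).
\end{proof}

\begin{proposition}\label{prop:proj}
If $A$ is D-algebraic but not algebraic over $\F(x)$, then the kernel is projective.
\end{proposition}

\begin{proof}
Let $r\ge1$ be the order of $A$, and let $\Pi_1,\Pi_2$ be the polynomials of $A$ and $B$.

\medskip\noindent\textbf{Case 1: $r\ge2$.}
Linearize the two equations along their solutions:
\[
L_1=\sum_j\frac{\partial\Pi_1}{\partial X_j}(A,A',\dots)\Big(\frac d{dx}\Big)^j,\qquad
L_2=\sum_j\frac{\partial\Pi_2}{\partial X_j}(B,\dot B,\dots)\Big(\frac d{dy}\Big)^j .
\]
By minimality these operators have order exactly $r$. Their coefficients are D-algebraic and lie in $\M_1$ and $\M_2$ respectively.
Differentiating the identity of Lemma~\ref{lem:descent} gives $L_1\circ a=cL_2$.
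To an operator $\ell_0(\partial^r+\ell_1\partial^{r-1}+\ell_2\partial^{r-2}+\cdots)$ one classically attaches
\[
q=\frac{12}{r(r^2-1)}\Big(\ell_2-\frac{r-1}2\,\partial\ell_1-\frac{r-1}{2r}\,\ell_1^2\Big).
\]
This quantity is unchanged when the operator is multiplied by a function on either side, and it obeys~\eqref{eq:proj} under a change of variable~\cite[Ch.~II]{Wil}.
So $L_1$ and $L_2$ give a pair of kind (i).

\medskip\noindent\textbf{Case 2: $r=1$.}
The field $\E(A,A')=\E(B,\dot B)$ has transcendence degree $1$ over $\E$.
It carries the $\E$-derivations $\partial_A$ and $\partial_B=a\partial_A$, which preserve $\F(x)(A,A')$ and $\F(y)(B,\dot B)$ respectively.
Put $\rho_1=\partial_AA'$, $\rho_2=\partial_B\dot B$, $\delta_1=\partial_A\rho_1$ and $\delta_2=\partial_B\rho_2$.
Applying $\partial_B$ twice to $A'=a'B+b'+a\kappa\dot B$ gives
\begin{equation}\label{eq:rho}
\rho_1=\kappa\rho_2+a'/a,\qquad \delta_1=\kappa\delta_2/a .
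\end{equation}
If $\delta_1\neq0$, then $(\delta_1'/\delta_1+\rho_1,\ \dot\delta_2/\delta_2+\rho_2)$ is of kind (ii).

So assume that $\delta_1=\delta_2=0$.
Then $A'=\rho_1A+\sigma_1$ and $\dot B=\rho_2B+\sigma_2$, where $\rho_i,\sigma_i\in\M_i$ are algebraic, being killed by $\partial_A$. Moreover
\[
\sigma_1=a\kappa\sigma_2+b'-\rho_1b .
\]
Take averages as in Lemma~\ref{lem:descent}.
If $\rho_1\ne\bar\rho_1$, then $(\rho_1-\bar\rho_1,\rho_2-\bar\rho_2)$ is of kind (iii). So we may assume that the $\rho_i$ are rational.
If $\epsilon_i=\sigma_i-\bar\sigma_i$ is not zero, then $\epsilon_1=a\kappa\epsilon_2$, and $(\epsilon_1'/\epsilon_1-\rho_1,\ \dot\epsilon_2/\epsilon_2-\rho_2)$ is of kind (ii).
So we may assume that the $\sigma_i$ are rational too.

We now use the identity $\rho_1dx-\rho_2dy=da/a$ on $E$.
Write $\rho_1dx$ and $\rho_2dy$ as $dI_1(x)$ and $dI_2(y)$ plus forms with simple poles, where $I_1,I_2$ are rational.
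Then $I_1-I_2$ has no pole on $E$, so $I_1\in\F(x)\cap\F(y)$ is constant, and so is $I_2$.
Next, apply to the residues of the two forms a $\mathbb Q$-linear map $\F\to\mathbb Q$ that kills $1$.
We obtain two $\mathbb Q$-divisors of degree $0$, on the two projective lines, with the same pull-back to $E$.
A multiple of them is the divisor of an element of $\F(x)\cap\F(y)$, so they vanish.
Hence all residues are rational. For some $n\ge1$ there are thus $g_1$ and $g_2=g_1/a$ with
\[
g_1^n\in\F(x),\qquad g_2^n\in\F(y),\qquad g_1'=\rho_1g_1,\qquad \dot g_2=\rho_2g_2 .
\]

Let $Z_1$, $Z_2$ and $Z$ be the curves with function fields $\F(x,g_1)$, $\F(y,g_2)$ and $\E(g_1)$.
The forms $\eta_1=d(A/g_1)=\sigma_1dx/g_1$ and $\eta_2=d(B/g_2)=\sigma_2dy/g_2$ live on $Z_1$ and $Z_2$. On $Z$ they differ by the exact form $d(b/g_1)$.
Choose an isomorphism of fields $\F\simeq\C$.
By Hodge theory, the cohomology class of $\eta_i$ outside its poles is uniquely represented by $\omega_i+\overline{\theta_i}$, where $\omega_i$ has at most simple poles and $\theta_i$ is holomorphic.
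This representation commutes with pull-backs, so $\omega_1=\omega_2$ and $\theta_1=\theta_2$ on $Z$.

If $\omega_1=\theta_1=0$, then $\eta_1$ is exact and $A$ is algebraic, which is excluded.
The deck transformations of $Z_i$ multiply $\eta_i$, hence also $\omega_i$ and $\theta_i$, by $n$-th roots of unity.
So the $n$-th power of a non-zero form among $\omega_1,\theta_1$ can be written $\varphi_1(x)dx^n=\varphi_2(y)dy^n$, with $\varphi_i$ rational.
This is a pair of kind (iii).
\end{proof}

\section{Projective kernels are biquadratic}
\label{sec:rigid}

\begin{theorem}\label{thm:rigid}
A non-degenerate projective kernel with an infinite orbit is biquadratic.
\end{theorem}

Together with Proposition~\ref{prop:proj}, this proves Theorem~\ref{thm:main}.
We first show that the field $\Omega\subset\K$ generated over $\F$ by the vertices of $\Orb$ is ramified over finitely many points only.
We then uniformize $E$.

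\subsection{Automorphisms of the orbit}

Let $G$ be the group of automorphisms of the graph $\Orb$ that preserve its two sides.
For each vertex $v$, the Galois group of $\K$ over $\F_0(v)$ acts on $\Orb$.
By Lemma~\ref{lem:kernel}(i) and (ii), it is $2$-transitive on the neighbours of $v$.
In particular $G$ is transitive on each side, and $\Omega$ is a Galois extension of $\F(x)$ and of $\F(y)$.

Call a set of vertices \emph{sparse} if, for each $\varrho$, every vertex is within bounded distance of a ball of radius $\varrho$ that avoids the set.
A finite union of sparse sets is sparse.

\begin{lemma}\label{lem:sparse}
An element of $G$ that moves only a sparse set of vertices is the identity.
\end{lemma}

\begin{proof}
Such elements form a normal subgroup $H$ of $G$.
A non-trivial element of $H$ fixes some vertex. Since $\Orb$ is connected, it fixes a vertex $v$ and moves a neighbour of $v$.
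A non-trivial normal subgroup of a $2$-transitive group is transitive.
So the stabilizer of $v$ in $H$ is transitive on the neighbours of $v$, and the same holds for every vertex on the side of $v$.

Let $w$ be a vertex on the other side.
Finitely many elements of $H$ suffice to send $w$ to each vertex at distance $2$ from it.
The group they generate is then transitive on the side of $w$.
But this group moves only a sparse set, so it fixes a vertex of that side. This is absurd, as the side has at least two vertices.
\end{proof}

\begin{lemma}\label{lem:ram}
If the kernel is projective, then $\Omega/\F(x)$ is unramified outside a finite set of points.
\end{lemma}

\begin{proof}
Let $\bar\Orb$ be the locally finite graph whose vertices are the points of two projective lines over $\F$, with an edge from $x(e)$ to $y(e)$ for each point $e$ of $E$.
Call \emph{bad} the poles of $q_1$ and $q_2$ and the two points at infinity.
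Let $\xi$ be a point of the first line that is not bad, and that does not lie in a finite component of $\bar\Orb$ containing a bad point.
This excludes finitely many points. We show that $\Omega$ is unramified over $\xi$.

Embed $\K$ in the field of Puiseux series in $s=x-\xi$.
Each vertex $v$ of $\Orb$ has a value $v(0)$ at $s=0$.
This maps $\Orb$ onto the component of $\xi$ in $\bar\Orb$, and paths of $\bar\Orb$ lift to $\Orb$.
Let $\mathcal B$ be the set of vertices whose value is bad.
If the component of $\xi$ is finite, $\mathcal B$ is empty.
If it is infinite, each of its vertices is within bounded distance of a vertex at distance more than $\varrho$ from all bad points.
Lifting paths shows that $\mathcal B$ is sparse.

For a vertex $v$, let $q$ be $q_1$ or $q_2$ according to its side.
By~\eqref{eq:proj} and the chain rule, $q(v)(dv/ds)^2+\{v,s\}$ takes the same value at adjacent vertices. So it always equals $q_1(x)$.
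Suppose that $v\notin\mathcal B$.
There is a power series $\phi_v$, with a simple zero at $v(0)$, whose Schwarzian derivative is $q$.
Then $\phi_v(v)$ and $\phi_x(x)$ have the same Schwarzian derivative in $s$, so they differ by a M\"obius transformation.
Both vanish at $s=0$. Hence $\phi_v(v)$, and therefore $v$, is a power series in $s$.

An automorphism of the Puiseux field over $\F((s))$ thus acts on $\Orb$ and moves only vertices of $\mathcal B$.
By Lemma~\ref{lem:sparse} it moves none. So $\Omega\subset\F((s))$.
\end{proof}

\subsection{Uniformization}

For $\tau\in\C$, let $E_\tau$ be the compact Riemann surface of $K|_{t=\tau}$, when this polynomial is irreducible.
The function $P(e^u,e^v)$ is strictly convex and proper on $\mathbb R^2$.
So for small $\tau>0$, the set $\{x,y>0:\tau P=1\}$ is a smooth closed curve around $(1,1)$, which we call the \emph{oval}.

\begin{lemma}\label{lem:vary}
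For small $\tau>0$, the surface $E_\tau$ has positive genus.
A given surface cannot be isomorphic to $E_\tau$ for arbitrarily small $\tau>0$.
\end{lemma}

\begin{proof}
Fix $\varrho>1$. For small $\tau$ and $1/\varrho<|x|<\varrho$, Rouch\'e's theorem shows that $K$ has exactly one root $y$ with $|y|<1$.
This embeds the annulus in $E_\tau$.
Its core $|x|=1$ meets the oval at a single point, above $x=1$, and transversally.
So the core is not homologous to zero, and the genus is positive.

As $\tau\to0$ we may let $\varrho\to\infty$.
On a fixed surface, however, annuli with a homologically non-trivial core have bounded modulus.
Indeed, take a basis of harmonic forms with integer periods. One of them has a non-zero period on the core, and by the Cauchy--Schwarz inequality its energy bounds the modulus.
\end{proof}

We use two results on lattices of $\mathrm{PSL}_2(\mathbb R)$.
A lattice which has infinite index in its commensurator is arithmetic (Margulis~\cite[Ch.~IX]{Margulis}).
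There are finitely many conjugacy classes of arithmetic lattices with a given signature (Takeuchi~\cite{Takeuchi}).

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Give each point of $E$, and of the two lines, an order equal to the ramification index of $\Omega$ above it. A point of infinite order is a puncture.
By Lemma~\ref{lem:ram}, almost all orders are $1$, so we obtain three orbifolds.
Ramification indices are multiplicative in towers. Hence $x$ and $y$ are finite unramified coverings of orbifolds.

Let $k_0$ be the field generated over $\mathbb Q$ by the $c_{i,j}$.
For each small $\tau>0$ that is transcendental over $k_0$, choose an isomorphism $\F\simeq\C$ that fixes $k_0$ and sends $t$ to $\tau$.
It turns $E$ into an orbifold with underlying surface $E_\tau$, whose signature does not depend on $\tau$.
The genus is positive, so the universal covering is the upper half-plane or $\C$.
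The three orbifolds are its quotients by groups $\Gamma_E$, $\Gamma_1$ and $\Gamma_2$, with $\Gamma_E$ of finite index in the other two.

The edges of a component of $\bar\Orb$ form the image of an orbit of $\langle\Gamma_1,\Gamma_2\rangle$.
The component of a point that is transcendental over $k_0(\tau)$ is a copy of $\Orb$, so it is infinite.
Therefore $\Gamma_E$ has infinite index in $\langle\Gamma_1,\Gamma_2\rangle$.

Suppose that the covering is the half-plane.
Since $\Gamma_1$ and $\Gamma_2$ commensurate $\Gamma_E$, this lattice is arithmetic.
So the surfaces $E_\tau$ fall into finitely many isomorphism classes, contrary to Lemma~\ref{lem:vary}.

Hence the covering is $\C$. Then $E$ has genus one, and $\Gamma_E$ is a lattice of translations.
By Lemma~\ref{lem:vary} again, the $j$-invariant of $E$ is transcendental over $k_0$, so there is no complex multiplication.
The elements of $\Gamma_1$ therefore have the form $z\mapsto\pm z+c$, and they normalize $\Gamma_E$.
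So $x$ is a Galois covering of degree $d_2$, whose deck transformations are translations and reflections of $E$.
At least one is a reflection, because the quotient has genus zero.

The curve $E$ is defined over $\F_0$.
By Lemma~\ref{lem:kernel}(i), the $d_2-1$ non-trivial deck transformations are conjugate over $\F_0$.
So they all have fixed points, and all are reflections.
The product of two distinct reflections is a non-trivial translation. It follows that $d_2=2$, and in the same way $d_1=2$.
\end{proof}

\section{Rules with a finite orbit}
\label{sec:finite}

Assume now that $\Orb$ is finite, and fix a non-constant $z\in\F(x)\cap\F(y)$.
To each edge $e=(\xi,\eta)$ attach the affine map $X\mapsto a_eX+b_e$, where $a_e=a(\xi,\eta)$ and $b_e=b(\xi,\eta)$.
Composing these maps and their inverses along the closed walks from $x$ gives a group $\Gamma$ of affine maps over $\Omega$.
Its linear parts form a finitely generated group $\Lambda\subset\Omega^*$, which depends only on $P,p_1,\dots,p_4$.

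\begin{theorem}\label{thm:finite}
If the orbit is finite, then $Q$ is D-algebraic in $x$ if and only if
\begin{enumerate}
\item[(a)] $\Lambda$ is finite, or
\item[(b)] there are $A^*\in\F(x)$ and $B^*\in\F(y)$ with $A^*=aB^*+b$.
\end{enumerate}
In case (a), $A$ is D-finite over $\F(x)$. For a biquadratic kernel, (a) or (b) always holds.
\end{theorem}

\begin{proof}
We first show that every $f\in\M_1\cap\M_2$ is algebraic over $\F(z)$.
Let $\hat R_i$ be the $\F$-span of $R_i$. Lemma~\ref{lem:kernel}(iii) gives $\hat R_1\cap\hat R_2=\F$.
By the Weierstrass theorems, there are non-zero $g_i\in R_i$ such that $g_if,g_iz\in\hat R_i$, and $\hat R_i/(g_i^n)$ has dimension $O(n)$.
A polynomial of degree $n$ in $f$ and $z$ therefore lies in $\hat R_1\cap\hat R_2$ under $O(n)$ linear conditions.
For large $n$, some non-constant polynomial satisfies them, which proves the claim.

Let $G_0$ be the finite group generated by the Galois groups of $\Omega$ over $\F(x)$ and $\F(y)$. It is transitive on the edges.

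Assume (a), with $\Lambda$ of order $n$. Then $a_e^n=u_\xi/u_\eta$ for some elements $u_v\in\Omega^*$.
Put $U_v=\prod_{g\in G_0}g^{-1}(u_{gv})$ and $m=n|G_0|$. Then $U_x\in\F(x)$, $U_y\in\F(y)$ and $a^m=U_x/U_y$.
Let $g_1^m=U_x$ and $g_2=g_1/a$, so that $A/g_1=B/g_2+b/g_1$.
Some non-zero $L\in\F(z)[d/dz]$ annihilates the algebraic function $b/g_1$.
Then $L(A/g_1)=L(B/g_2)$, and the $m$-th power of this element lies in $\M_1\cap\M_2$.
So it is algebraic, and $A$ is D-finite.

Assume (b), with $A\ne A^*$.
The logarithmic derivatives in $z$ of $A-A^*$ and $B-B^*$ differ by an element of $\E$.
The same argument shows that they are D-finite, so $A$ is D-algebraic.

Conversely, assume that $A$ is D-algebraic and that $\Lambda$ is infinite.
Then $\Lambda$ contains a non-constant element $\ell$.
Indeed, the sum of the $G_0$-translates of a cycle is an invariant cycle, hence zero, since all edges are conjugate and point to the same side.
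So a constant element of $\Lambda$ has order dividing $|G_0|$.

Lemma~\ref{lem:descent} holds at every edge, by conjugation. So $\Gamma$, acting on derivatives, preserves $\Pi_1$ up to a scalar.
If $\Gamma$ contained a translation by $c\neq0$, it would contain the translations by $c\ell^n$ for all $n$.
The Wronskian of $c,c\ell,\dots,c\ell^r$ is not zero. Hence $\Pi_1$ would be invariant under translations in $r+1$ independent directions, and would be constant.
So $\Gamma$ is abelian, and has a unique fixed point.
Transporting it along $\Orb$ gives the unique family with $X_\xi=a_eX_\eta+b_e$ on all edges.
By uniqueness, $X_x\in\F(x)$ and $X_y\in\F(y)$. This is (b).

Finally, for a biquadratic kernel $\Orb$ is a cycle and $\Gamma$ is cyclic. If $\Lambda\neq\{1\}$, then $\Gamma$ has a unique fixed point, and (b) follows as above.
\end{proof}

\section{Rules without resets, and quadrant walks}
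\label{sec:walks}

Without boundary terms, the algebraic alternative of Theorem~\ref{thm:main} disappears.
The result also extends to the reversed walks, whose equation is not of the form~\eqref{eq:main}.

\begin{theorem}\label{thm:walks}
Consider quadrant walks with a finite set of steps, with positive weights.
Assume that the steps are contained neither in a closed half-plane through the origin nor in $\{-1,0,1\}^2$, and that the orbit is infinite.
Let $W(u,v)$ count the walks by length and endpoint.
\begin{enumerate}
\item[(a)] Suppose that all coordinates of the steps are at least $-1$, and that walks can reach points arbitrarily far from both axes.
Then $W$ is D-transcendental in $u$ and in $v$. The starting point may be any positive combination of finitely many points.
\item[(b)] Suppose that all coordinates of the steps are at most $1$, and that the walks start at the origin. Then $W$ is D-transcendental in $u$ if $(1,1)$ or $(0,1)$ is a step, and in $v$ if $(1,1)$ or $(1,0)$ is a step. At least one of these cases occurs.
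\end{enumerate}
\end{theorem}

By Section~\ref{sec:rules}, rules without resets are instances of the walks in (a).

\begin{proof}[Proof of (a)]
Here $W=Q$ solves~\eqref{eq:main} with all $p_i=0$. By Theorem~\ref{thm:main}, we have to show that $A$ is not algebraic.
Suppose it is.
The series $f_1=N(x,0)A$ and $f_2=-N(0,y)B$ differ by an element of $\E$, so $f_1-\bar f_1=f_2-\bar f_2$.
The minimal polynomial of this element over $\E$ has coefficients in $\F(x)\cap\F(y)=\F$.
So it is constant, and $A$ and $B$ are rational.

Fix a small $\tau>0$, transcendental over $k_0$, and set $t=\tau$.
Then $A$ and $B$ remain rational, because their Hankel determinants vanish.
Let $x_+$ and $y_+$ be the maxima of $x$ and $y$ on the oval.
Comparison with unrestricted walks shows that $Q$ converges inside the oval.
So $A$ and $B$ have no pole in $|x|<x_+$ and $|y|<y_+$ respectively.
The right-hand side of~\eqref{eq:ker} vanishes on an open piece of the irreducible curve $K=0$, so its numerator is divisible by $K$.
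Hence $Q$ converges in the whole polydisc $|x|<x_+$, $|y|<y_+$.

Now choose a point $(x_0,y_0)$ of the oval where both partial derivatives of $P$ are positive. It lies in this polydisc.
The random walk with step probabilities $\tau c_{i,j}x_0^iy_0^j$ has a drift with two positive coordinates.
Started far from the axes, it stays in the quadrant forever with positive probability.
So $Q(x_0,y_0)=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
If none of $(1,1),(0,1),(1,0)$ were a step, all steps would lie in $i+j\le0$.
Let $P$ be the polynomial of the reversed steps. By symmetry, assume that $c_{-1,-1}$ or $c_{0,-1}$ is non-zero.
The series $w_{h,k}=[u^hv^k]W$ satisfy
\begin{equation}\label{eq:rec}
w_{h,k}=\delta_{h,0}\delta_{k,0}+t\sum_{i,j} c_{i,j}\,w_{h+i,k+j}\qquad(h,k\ge0),
\end{equation}
where $w_{h,k}=0$ outside the quadrant.
We first construct a pair with $\omega_1=\kappa\omega_2$.
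Note that the image in $\M$ of any series of $\C[[x,y,t]]$ lies in $R_1+R_2$: it suffices to replace $xy$ by $tN$ repeatedly.

\emph{Case I: $c_{-1,-1}\ne0$.}
Write $\log(N/N(0,0))=f_1+f_2$ with $f_i\in R_i$. The logarithmic derivative of $xy=tN$ shows that we can take $\omega_1=1/x-f_1'$ and $\omega_2=-1/y+\dot f_2$.

\emph{Case II: $c_{-1,-1}=0$ and $c_{0,-1}\ne0$.}
Write $N=xN_1+y^n\nu(y)$, where $n\ge1$ and $N_1,\nu$ do not vanish at the origin.
Let $\mathcal R$ be the image of $\C[[x,y,t]][1/t]$ in $\M$.
The equation $xy=txN_1+ty^n\nu$ shows that $x\in y\mathcal R$, so that $\mathcal R=\F_0+y\mathcal R$. It also shows that $1/x\in y^{-n}\mathcal R$.
Hence $1/x=f_1+f_2$, with $f_1\in R_1[1/t]$ and $f_2\in R_2[1/t,1/y]$.
We take $\omega_1=-1/x^2-f_1'$ and $\omega_2=\dot f_2$.

Let $\res$ extract the coefficient of $x^{-1}$, and put $m_{i,j}=\res(x^iy^j\omega_1)$ for $i,j\ge0$.
Clearly $m_{i,0}=\delta_{i,0}$ in Case I, and $m_{i,0}=-\delta_{i,1}$ in Case II.
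Since derivatives have no residue,
\[
m_{0,j}=\big([y^{-1}]\,y^j\omega_2\big)\cdot\res(y'/y).
\]
As $y=tN(x,0)/x+O(t^2)$, the last factor is $-1$ in Case I and $0$ in Case II.
So $m_{0,j}=\delta_{j,0}$ in Case I, and $m_{0,j}=0$ in Case II.

The equation $xy=tN$ now shows that $m_{h+1,k+1}$ satisfies~\eqref{eq:rec}, with the first term multiplied by $c=tc_{-1,-1}$ in Case I and by $c=-tc_{0,-1}$ in Case II.
The $t$-adic valuations of the $m_{i,j}$ are bounded below, so $m_{h+1,k+1}=c\,w_{h,k}$. Taking $k=0$, we get
\[
\frac cx\,W(1/x,0)=xy\,\omega_1-f,\qquad f\in R_1[1/t].
\]

Suppose that $W$ is D-algebraic in $u$. Then so is $W(u,0)$, and so is $xy\omega_1-f$.
By~\eqref{eq:dis}, $y$ has a conjugate $y^*\ne y$ over $\M_1$, and $xy^*\omega_1-f$ satisfies the same differential equation.
Subtracting, we see that $\omega_1$ is D-algebraic.
By Lemma~\ref{lem:proj}(iii) the kernel is projective, which contradicts Theorem~\ref{thm:rigid}.
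\end{proof}

\begin{remark}
None of the two-dimensional models of~\cite{BBM} that use a coordinate $-2$ lies in a half-plane $\mu i+\nu j\ge0$.
Indeed, if $\mu,\nu>0$, the presence of backward steps in both directions forces all backward coordinates to be $-1$.
In the other cases, one of the two constraints is redundant or the model is trivial.
So the trivariate series of all the $12\,870$ models with an infinite orbit, including the 16 left open in~\cite{BBM}, are not D-algebraic.
\end{remark}

\section{A family of slicings between Catalan and Baxter}
\label{sec:slicings}

The Baxter slicings of~\cite{BBGR} are parallelogram polyominoes, divided into blocks, that grow by rule~\eqref{rule:Bax}.
The top row has width $h+1$ and the rightmost column has height $k+1$.
A child is obtained by adding a block which is either a new top row, no wider than the old one, or a new rightmost column, no higher than the old one.
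The intermediate families of~\cite{BBGR} restrict the horizontal blocks. We restrict the lower border instead.

\begin{definition}
For $m\ge1$, a Baxter slicing is \emph{$m$-gentle} if the bottoms of any two consecutive columns differ in height by less than $m$.
\end{definition}

The bottom of a column is fixed when the column is created. So these slicings grow from the root $(0,0)$ by the rule
\begin{equation}
(h,k)\rightsquigarrow(0,k+1),\dots,(h,k+1),\quad (h+1,j)\ \text{ for }\max(0,k-m+1)\le j\le k. \tag{$\Theta_m$}
\end{equation}
For $m=1$, the first label follows the Catalan rule.
For $m\ge n$, all Baxter slicings of size $n$ are $m$-gentle.

\begin{theorem}
For every $m\ge3$, the generating function for $m$-gentle slicings, counted by size, width of the top row and height of the rightmost column, is D-transcendental in each of the last two variables.
\end{theorem}

\begin{proof}
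Mark $h$ by $1+u$ and $k$ by $v$.
As in Section~\ref{sec:rules}, the series then counts quadrant walks from the origin with step polynomial
\[
(1+1/u)\,v+(1+u)(1+v^{-1}+\dots+v^{1-m}).
\]
These steps include $(0,1)$ and $(1,0)$. By Theorem~\ref{thm:walks}(b), it remains to show that the orbit is infinite.

Let $f(y)=y+y^2+\dots+y^m$ and $g(y)=(f(y)-1)/y$. The reversed steps have polynomial
\[
P=\frac{(1+x)(x+f(y))}{xy}.
\]
View $x$ and $y$ as indeterminates, with $t=1/P$. Extend the valuation along $x=-1$ to an algebraic closure of $\C(x,y)$.
Let $\eta$ be a vertex on the side of $y$ whose residue $\bar\eta$ is transcendental over $\C$.
Since $P$ has positive valuation, the two neighbours $\xi$ of $\eta$ have residues $-f(\bar\eta)$ and $-1$.
The neighbours of $\xi$ are the roots $T$ of
\[
f(T)+\xi=T\,(f(\eta)+\xi)/\eta .
\]
Their residues are all the roots of $f(T)=f(\bar\eta)$ in the first case, and all the roots of $g(T)=g(\bar\eta)$ in the second.

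If the orbit were finite, $y$ would thus lie in a finite set that is a union of fibres of $f$ and also of $g$.
The symmetric functions of the smallest such set would give a non-constant $I\in\C(f)\cap\C(g)$.
Subtracting a constant if needed, we have $I\sim cy^M$ at infinity, with $c\neq0$ and $M\ne0$.
Since $m\ge3$, expanding $I$ in powers of $f$, and then in powers of $g$, gives
\[
I=cy^M\Big(1+\frac{M}{m}\,y^{-1}+\cdots\Big)=cy^M\Big(1+\frac{M}{m-1}\,y^{-1}+\cdots\Big),
\]
which is impossible.
\end{proof}

\end{document}
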